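\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Specialthm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Tangle invariance via a Koszul complex]{Tangle invariance of the Cautis--Kamnitzer $sl(m)$ functors via a Koszul complex}
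\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Kamnitzer attached to each oriented tangle diagram a functor between derived categories of equivariant coherent sheaves, and showed that it depends only on the tangle. We give a short proof of this theorem, for their kernels and with their gradings. All three Reidemeister moves are obtained from direct images of one Koszul complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a short, self-contained proof of the main theorem of Cautis and Kamnitzer \cite{CK2}, on which their geometric construction of $\mathfrak{sl}_m$ knot homology rests. We first recall the statement and the known proofs, and then explain what is different here.

\subsection{Categorification using coherent sheaves}
Fix $m\ge2$. A row of oriented points determines a smooth projective variety $Y_\beta$, a convolution variety in the affine Grassmannian of $PGL_m$. Let $D(Y_\beta)$ be its bounded derived category of $\C^\times$-equivariant coherent sheaves. In \cite{CK2} each cap, cup and crossing is given an explicit Fourier--Mukai kernel. Composing these along a diagram of a $(\beta,\beta')$ tangle $T$ yields a functor $\Psi(T):D(Y_\beta)\to D(Y_{\beta'})$.

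\begin{Specialthm}[Theorem \ref{th:main}]
Diagrams of isotopic oriented tangles give isomorphic kernels, and hence isomorphic functors $\Psi(T)$.
\end{Specialthm}

\subsection{Earlier proofs}
The proof in \cite{CK2} needs four separate arguments for the Reidemeister moves. Move (I) is proved by computing two non-transverse convolutions with a spectral sequence and then identifying a map between them. Move (II) for like strands uses the equivalence theorem for spherical twists. Move (II) for unlike strands uses the intersection theorem of commutative algebra, as in \cite{BKR}, and a sequence of Ext vanishing results. Move (III) follows Khovanov--Thomas \cite{KT} and assembles, in four stages, the structure sheaf of a variety with six components.

A second approach is through categorical skew Howe duality \cite{CKL,CK3,C}. It covers arbitrary colours, which we do not. However, it requires the construction of a categorical Lie algebra action, together with the theorems that the associated Rickard complexes are invertible and satisfy the braid relations. For $m=2$, where every crossing is a twist in a cap, see \cite{CK1}, Anno \cite{A} and the recent account of Qiu--Takeda \cite{QT}.

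\subsection{The current paper}
Whatever its orientation, a crossing exchanges a line and a hyperplane in a vector bundle of some rank $k+1$. Its kernel is resolved by a Koszul complex on a $\bP^k$ bundle. We use this complex three times.
\begin{itemize}
\item The crossing and its adjoint exchange two generating families of line bundles. A non-zero endomorphism of a line bundle on $Y_\beta$ is invertible, so the adjunction maps are isomorphisms. This gives move (II) for all orientations at once.
\item On a cap the differential of the complex vanishes, and only one term has a non-zero direct image. This gives move (I).
\item Pushing the complex down along the blow-up of a point in $\bP^2$ slides a strand past a trivalent vertex. Move (III) follows by conjugation.
\end{itemize}
The remaining moves are planar isotopies. For these the two sides are line bundles on the same scheme, and we compare exponents.

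Apart from the usual formalism of direct images and Grothendieck duality, we quote only the facts about projective bundles in section \ref{se:conventions} and the Reidemeister theorem for tangles. No result of \cite{CK2}, and no theorem on spherical functors, flops or categorical actions, is assumed.

\subsection{Sources of the ideas}
The Koszul description of the crossing, its dualizing sheaf and the case $a=0$ of Lemma \ref{lem:push} appear in \cite[\S3.2]{CK2}. Lemma \ref{lem:triangle} and the line bundle comparisons for planar moves also follow that paper. Namikawa \cite{N} computed the effect of a model Mukai flop on a generating family of line bundles. For the flop equivalence see also Kawamata \cite{Ka}, and the tilting arguments of Toda--Uehara \cite{TU} and Hara \cite{H}. Bezrukavnikov--Riche \cite{BR} test braid group kernels on line bundles.

Obtaining a braid relation by conjugating a twist goes back to Seidel--Thomas \cite{ST}. Sliding a vertex past a strand is a standard device for webs. Versions of it for coherent sheaves occur in \cite{CK3} and, on cotangent bundles of flag varieties of $\C^3$, in De Biase's work \cite{D} on a conjecture of Anno and Logvinenko. The labelling of planar regions by lattices is that of Fontaine--Kamnitzer--Kuperberg \cite{FKK}. What we add is the direct arguments of sections \ref{se:RII}--\ref{se:RIII}, which reduce all three Reidemeister moves to the Koszul complex.

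\section{Geometric background}
Throughout we put $r:=m-1$.

\subsection{The varieties $Y_\beta$}
Let $L_0=\C[[z]]^m$. A \textbf{lattice} is a $z$-stable subspace of $\C((z))^m$ lying between $z^NL_0$ and $z^{-N}L_0$ for some $N$. All incidence conditions between lattices are understood scheme-theoretically. For $\beta=(\beta_1,\dots,\beta_n)$ with $1\le\beta_j\le m$, let
\[
Y_\beta:=\{L_0\subset L_1\subset\dots\subset L_n:\ \dim(L_j/L_{j-1})=\beta_j,\ zL_j\subset L_{j-1}\}.
\]
(The spaces called $L_j$ in \cite{CK2} are our $L_j/L_0$.) Here $L_j/L_{j-1}$ is an arbitrary $\beta_j$-plane in the $m$-dimensional space $z^{-1}L_{j-1}/L_{j-1}$. So $Y_\beta$ is a tower of Grassmannian bundles, and is smooth, connected and projective of dimension $\sum\beta_j(m-\beta_j)$. Put $\sE_j:=\det(L_j/L_{j-1})$.

The group $\C^\times$ acts by $t\cdot z^j=t^{2j}z^j$. The weight shift $\{1\}$ is normalized as in \cite{CK2}, so that for lattices $L\subset L'$ multiplication by $z$ is an equivariant isomorphism
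\begin{equation}\label{eq:z}
z^{-1}L'/z^{-1}L\cong(L'/L)\{2\}.
\end{equation}
Computing $\det(z^{-1}L'/L)$ in two ways gives
\begin{equation}\label{eq:det}
\det(z^{-1}L'/L')\cong\det(z^{-1}L/L)\{2\rk(L'/L)\}.
\end{equation}

\subsection{Notational conventions}\label{se:conventions}
All sheaves and maps are equivariant and all functors are derived. We often omit pullbacks of vector bundles and direct images under closed embeddings. On a product, a prime refers to the second factor. A kernel $\sP\in D(Y_1\times Y_2)$ acts from $D(Y_1)$ to $D(Y_2)$, and composition of functors corresponds to the convolution
\[
\sQ*\sP=\pi_{13*}(\pi_{12}^*\sP\otimes\pi_{23}^*\sQ).
\]

Let $V$ be a vector bundle of rank $k+1$. We use three standard facts. The first two are cases of Bott's formula \cite[Ch.~I, \S1.1]{OSS}. The third comes from Beilinson's resolution of the diagonal \cite{B} and holds over any noetherian base.
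\begin{enumerate}
\item[(P1)] Let $\pi$ be the bundle of hyperplanes $H\subset V$ and $Q=V/H$, so that $\Omega_\pi=H\otimes Q^{-1}$. For $0\le j,a\le k$, the complex $\pi_*(\wedge^jH\otimes Q^{-a})$ is $\sO[-j]$ if $j=a$ and is zero otherwise.
\item[(P2)] Let $\pi$ be the bundle of lines $\ell\subset V$. Then $\pi_*\sO=\sO$, $\pi_*\ell^a=0$ for $1\le a\le k$, and $\pi_*\ell^{k+1}=\det V[-k]$.
\item[(P3)] On either bundle, a bounded coherent complex is zero if $\pi_*$ kills its twists by $k+1$ consecutive powers of $Q$, respectively $\ell$.
\end{enumerate}

\subsection{The subvarieties $X_\beta^i$}
For $\beta_i+\beta_{i+1}\le m$ let
\[
X^i_\beta:=\{zL_{i+1}\subset L_{i-1}\}\subset Y_\beta.
\]
Forgetting $L_i$ makes this a Grassmannian bundle over $Y_{(\dots,\beta_i+\beta_{i+1},\dots)}$.

If $\beta_i+\beta_{i+1}=m$, the condition says that $L_{i+1}=z^{-1}L_{i-1}$. In this case let $d_i(\beta)$ be $\beta$ with these two entries deleted. The bundle map can then be written as
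\[
X^i_\beta\to Y_{d_i(\beta)},\qquad L_\bullet\mapsto(L_1,\dots,L_{i-1},zL_{i+2},\dots,zL_n).
\]
We regard $X_\beta^i$ as a subvariety of the product of $Y_\beta$ and its base, in either order.

\subsection{The subvarieties $Z_\beta^i$}\label{se:Z}
Let $s_i(\beta)$ be $\beta$ with the entries $\beta_i,\beta_{i+1}$ exchanged, and let
\[
Z=Z^i_\beta:=\{L_j=L'_j\text{ for all }j\ne i\}\subset Y\times Y',\qquad Y=Y_\beta,\quad Y'=Y_{s_i(\beta)}.
\]
Write $p,p'$ for the two projections of $Z$. On $Z$ we have the line bundle
\[
\sM:=\sE'_i\otimes\sE_{i+1}^{-1}\cong\sE_i\otimes(\sE'_{i+1})^{-1}.
\]
Thus exchanging the two factors identifies $(Z^i_\beta,\sM)$ with $(Z^i_{s_i(\beta)},\sM)$.

Let $S$ be the projective scheme of tuples $(L_j)_{j\ne i}$ which satisfy the conditions defining $Y$ that do not involve $L_i$, and for which $z^2L_{i+1}\subset L_{i-1}\subset L_{i+1}$ and $\dim(L_{i+1}/L_{i-1})=\beta_i+\beta_{i+1}$. Then $Z=Y\times_SY'$. We consider two cases, in each of which we define a bundle $V$ of rank $k+1$ on $S$.
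\begin{enumerate}
\item[(a)] $(\beta_i,\beta_{i+1})=(1,k)$ with $1\le k\le m$. Put $V=L_{i+1}/L_{i-1}$.
\item[(b)] $(\beta_i,\beta_{i+1})=(r,r)$. Put $V=z^{-1}L_{i-1}/zL_{i+1}$ and $k=1$.
\end{enumerate}
Up to exchanging the factors, these include all pairs with entries in $\{1,r\}$. In both cases $L_i$ gives a line $\ell\subset V$ and $L'_i$ gives a hyperplane $H\subset V$. As schemes over $S$,
\begin{equation}\label{eq:model}
Y=\{\ell:\ zV\subset\ell,\ z\ell=0\},\qquad Y'=\{H:\ zV\subset H,\ zH=0\}.
\end{equation}
On $Y$ the operator $z$ therefore defines a map
\[
\phi:V\to\ell\{2\}\qquad\text{with }\phi|_\ell=0.
\]

Let $\bP\to S$ be the bundle of all hyperplanes $H\subset V$, so that $Y'\subset\bP$. Put $Q=V/H$ and $\sN:=\ell\otimes Q^{-1}\{2\}$. On $Z$ we have
\begin{equation}\label{eq:NM}
\sN\cong\sM\{2\beta_i\}.
\end{equation}
In case (a) this is immediate. In case (b) we have $\ell\otimes\sE_{i+1}=\det(L_{i+1}/zL_{i+1})$ and $Q\otimes\sE'_i=\det(z^{-1}L_{i-1}/L_{i-1})$. Apply \eqref{eq:det} to $zL_{i+1}\subset L_{i+1}$ and to $L_{i-1}\subset L_{i+1}$. The first determinant is then the second shifted by $\{4r-2m\}=\{2r-2\}$, which gives \eqref{eq:NM}.

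\section{Properties of the varieties involved}
We keep the notation of section \ref{se:Z}.

\subsection{A Koszul resolution of $Z_\beta^i$}

\begin{Lemma}\label{lem:koszul}
The scheme $Z$ is the zero scheme of $\phi|_H:H\to\ell\{2\}$ in $Y\times_S\bP$. It is a reduced local complete intersection of pure dimension $\dim Y$, and $\sO_Z$ is resolved by the Koszul complex $\sK$ with terms
\[
\sK^{-j}=\wedge^jH\otimes\ell^{-j}\{-2j\},\qquad0\le j\le k.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:model}, $Z$ is defined by $\phi|_H=0$ and $zV\subset H$. Assume the first condition. Then $\phi$ descends to $v:Q\to\ell\{2\}$, and $vu=0$ where $u:\ell\to Q$ is the natural map. As these are maps of line bundles, also $uv=0$. This is the second condition.

The zero scheme $X\subset Y$ of $\phi$ is empty or smooth of codimension $k$. To see this, look at the step of the tower at which $L_{i+1}/L_i\subset z^{-1}L_i/L_i$ is chosen. In case (a), $\phi=0$ says that this $k$-plane lies in the hyperplane $z^{-1}L_{i-1}/L_i$. In case (b), it says that this hyperplane contains the line $z^{-1}L_{i-1}/L_i$.

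Where $\phi\ne0$, the equation of $Z$ says $H=\ker\phi$, so $p$ is an isomorphism there. Where $\ell\not\subset H$, it says $\phi=0$, so $Z$ agrees there with $X\times_S\bP$. These two open subsets of $Z$ are smooth of dimension $\dim Y$. The complement of their union is a $\bP^{k-1}$ bundle over $X$ and has smaller dimension. Thus $k$ equations cut out $Z$ in codimension $k$ in a smooth variety, and they form a regular sequence. Finally, $Z$ is Cohen--Macaulay and generically smooth, hence reduced.
\end{proof}

\begin{Lemma}\label{lem:push}
We have $\omega_{Z/Y}\cong\sN^k\cong\omega_{Z/Y'}$. For $0\le a\le k$ we have $p_*\sN^a\cong\sO_Y$ and $p'_*\sN^a\cong\sO_{Y'}$.
\end{Lemma}
\begin{proof}
The adjunction formula gives
\[
\omega_{Z/Y}\cong\det(H\otimes Q^{-1})\otimes\det(H^\vee\otimes\ell\{2\})\cong\sN^k.
\]
Next,
\[
\sK^{-j}\otimes\sN^a=\wedge^jH\otimes Q^{-a}\otimes\ell^{a-j}\{2a-2j\}.
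\]
By (P1) only the term $j=a$ has a non-zero direct image on $Y$, namely $\sO_Y[-a]$. It sits in degree $-a$, so $p_*\sN^a\cong\sO_Y$.

Replacing $V$ by $V^\vee$ exchanges the roles of $Y$ and $Y'$ in \eqref{eq:model}. It replaces $(\ell,Q)$ by $(Q^{-1},\ell^{-1})$ and so preserves $\sN$. The dual Koszul complex is again a resolution, since $Y'$ is smooth of dimension $\dim Z$. The same computations now apply to $p'$.
\end{proof}

\subsection{Two ways to compute a convolution}
Here $Y^\circ,Y_1,Y_2,Y_3$ denote any of the varieties $Y_\gamma$.

\begin{Lemma}\label{lem:conv}
Let $\sL$ be a line bundle on a closed subscheme $W\subset Y^\circ\times Y$, and let $e\in\mathbb{Z}$. Viewed on $Y^\circ\times\bP$, the convolution $(\sO_Z\otimes\ell^e\otimes Q^{-e})*\sL$ is the direct image of the complex $\sK\otimes\sL\otimes\ell^e\otimes Q^{-e}$ from $W\times_S\bP$.
\end{Lemma}
\begin{proof}
By the projection formula, the convolution is obtained by pulling $\sL$ back to $Y^\circ\times(Y\times_S\bP)$, tensoring with $\sO_Z\otimes\ell^e\otimes Q^{-e}$ and pushing forward. The pullback is flat, and $\sO_Z$ may be replaced by $\sK$.
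\end{proof}

In each application the result will be a sheaf on $Y^\circ\times Y'$. Nothing is then lost by viewing it on $Y^\circ\times\bP$, because direct image under a closed embedding is exact and fully faithful on sheaves.

\begin{Lemma}\label{lem:proper}
Let $\sL,\sL'$ be line bundles on pure-dimensional Cohen--Macaulay closed subschemes $U\subset Y_1\times Y_2$ and $U'\subset Y_2\times Y_3$. Suppose that $W=U\times_{Y_2}U'$ has dimension $\dim U+\dim U'-\dim Y_2$. Then $\sL'*\sL$ is the direct image of the line bundle $\sL\otimes\sL'$ on $W$.
\end{Lemma}
\begin{proof}
Locally, the $\dim Y_2$ equations of the diagonal of $Y_2$ cut out $W$ in $U\times U'$. By hypothesis they form a regular sequence there, so there are no higher Tor sheaves.
\end{proof}

\section{Functors from tangles}
We read tangle diagrams from top to bottom. At a given height, a strand pointing down has label $1$ and a strand pointing up has label $r$. Two strands are \textbf{like} if they point the same way, and \textbf{unlike} otherwise. When $m=2$ we still distinguish the symbols $1$ and $r$. A $(\beta,\beta')$ tangle has labels $\beta$ at the top and $\beta'$ at the bottom.

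\subsection{Generators and relations}
A generic diagram is a product of caps $g^i$, cups $f^i$ and crossings $t^i(\tau)$ involving the strands $i$ and $i+1$. The rightmost factor is on top. The type $\tau\in\{1,2\}$ records which strand passes over, regardless of orientations, and is numbered as in \cite{CK2}. Put $\bar\tau=3-\tau$.

We use the Reidemeister theorem in the following form \cite[Ch.~X]{K}, \cite{T}. Diagrams of isotopic tangles are related by planar isotopies and by the three Reidemeister moves with arbitrary orientations. Planar isotopy is generated by the relations (0), (V) and (P) below, together with the cup version $f^{i+1}t^i(\tau)=f^it^{i+1}(\bar\tau)$ of (P).

\begin{Lemma}\label{lem:relations}
Diagrams of isotopic tangles are related by the following moves. All orientations are allowed, except in the last.
\begin{enumerate}
\item[(0)] $f^ig^{i+1}=\id=f^{i+1}g^i$.
\item[(V)] Vertical isotopy: exchanging the heights of two generators which lie side by side.
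\item[(P)] Pitchfork: $t^i(\tau)g^{i+1}=t^{i+1}(\bar\tau)g^i$.
\item[(I)] $t^i(\tau)g^i=g^i$.
\item[(II)] $t^i(\bar\tau)t^i(\tau)=\id$.
\item[(III)] $t^i(1)t^{i+1}(1)t^i(1)=t^{i+1}(1)t^i(1)t^{i+1}(1)$, with the three strands pointing down.
\end{enumerate}
\end{Lemma}
\begin{proof}
The cup version of (P) follows from (0), (V) and (P):
\begin{align*}
f^{i+1}t^i(\tau)&=f^{i+1}t^i(\tau)f^ig^{i+1}=f^if^{i+3}t^{i+2}(\tau)g^{i+1}\\
&=f^if^{i+3}t^{i+1}(\bar\tau)g^{i+2}=f^it^{i+1}(\bar\tau)f^{i+3}g^{i+2}=f^it^{i+1}(\bar\tau).
\end{align*}
So all planar isotopies are available. After such an isotopy, any first or second Reidemeister move has the form (I) or (II).

A third move takes place in a disc with six endpoints, the two ends of each strand being opposite. Write $\sigma_1^{\pm1},\sigma_2^{\pm1}$ for the crossings. The move is
\[
\sigma_1^x\sigma_2^y\sigma_1^u=\sigma_2^u\sigma_1^y\sigma_2^x,\qquad x,y,u=\pm1,\quad y\in\{x,u\}.
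\]
If the three incoming endpoints are consecutive, rotate the disc so that all strands point down. The move is then an identity in the braid group, and so follows from (II) and (III).

Otherwise incoming and outgoing endpoints alternate, and the top labels are $(a,b,a)$ with $a,b$ unlike. By (II) the move is equivalent to $\sigma_1^y\sigma_2^x\sigma_1^{-u}=\sigma_2^{-u}\sigma_1^x\sigma_2^y$. This is a third move with top labels $(b,a,a)$, whose incoming endpoints are consecutive.
\end{proof}

\subsection{The functor $\Psi(T)$}
We recall the definitions of \cite[\S4.2]{CK2}. If the strands $i,i+1$ of $\beta$ are unlike, the cap and the cup have kernels
\begin{align*}
\sG^i_\beta&:=\sO_{X^i_\beta}\otimes\sE_i^{\beta_{i+1}}\{-(i-1)r\}\in D(Y_{d_i(\beta)}\times Y_\beta),\\
\sF^i_\beta&:=\sO_{X^i_\beta}\otimes\sE_{i+1}^{-\beta_i}\{ir\}\in D(Y_\beta\times Y_{d_i(\beta)}).
\end{align*}
In both, the line bundles come from $Y_\beta$. (The exponent $-\beta_i$ is the one in the definition of the cup functor in \cite{CK2}. The kernel printed after that definition is the case $\beta_i=1$.)

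A crossing with top labels $\beta$ has kernel
\[
\sT^i_\beta(\tau):=\sO_{Z^i_\beta}\otimes\sM^e[h]\{w\}\in D(Y_\beta\times Y_{s_i(\beta)}),
\]
where $(e,h,w)$ is given by
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
(\beta_i,\beta_{i+1})&\tau=1&\tau=2\\ \hline
(1,1)&(0,\,r,\,-r)&(1,\,-r,\,r+2)\\
(r,r)&(0,\,r,\,-r)&(1,\,-r,\,3r)\\
(1,r)&(0,\,-r,\,2r)&(1,\,r,\,0)\\
(r,1)&(r-1,\,-r,\,2r)&(r,\,r,\,0)
\end{array}
\end{equation}
By Lemma \ref{lem:koszul} our scheme $Z^i_\beta$ is reduced, so it is the variety used in \cite{CK2}. We drop the subscript $\beta$ when the diagram determines it. The kernel of a diagram $T$ is the convolution of the kernels of its generators, and $\Psi(T)$ is the associated functor.

\begin{Theorem}\label{th:main}
Diagrams of isotopic $(\beta,\beta')$ tangles have isomorphic kernels in $D(Y_\beta\times Y_{\beta'})$. In particular, up to isomorphism, $\Psi(T)$ depends only on the tangle.
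\end{Theorem}

\section{Invariance of $\Psi$}
We check the six moves of Lemma \ref{lem:relations}, beginning with the three planar ones.

\subsection{Lattices attached to regions}
For a diagram $T$, let $W_T$ be the fibre product of the correspondences $X$ and $Z$ of its generators. It has a description which does not refer to the height function.

At each level, label the gap after the $j$th strand by $\Lambda_j=z^{\nu_j}L_j$, where $\nu_j$ is the number of upward strands among the first $j$. The equations of $X$ and $Z$ say exactly that gaps in the same region of the diagram have the same label. So $W_T$ parametrizes labellings of the regions by lattices, subject to two conditions. The leftmost region has label $L_0$. If $\Lambda$ lies to the left of an oriented edge and $\Lambda'$ to its right, then $z\Lambda\subset\Lambda'\subset\Lambda$ and $\dim(\Lambda/\Lambda')=1$. Hence $W_T$, as a scheme over $Y_\beta\times Y_{\beta'}$, is unchanged by planar isotopy.

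Let $T$ be a generator, or one side of a move (0), (V) or (P). Choose the labels from left to right. An arc without crossings contributes a factor $\bP^r$. At a crossing, once the left region is labelled, the other three range over a copy of some $Z^1_{(a,b)}$, which has dimension $2r$. So $\dim W_T$ is $r$ times the number of arcs, that is,
\[
\dim W_T=\tfrac12(\dim Y_\beta+\dim Y_{\beta'}).
\]
Therefore Lemma \ref{lem:proper} applies to every convolution in (0), (V) and (P). In each of these moves it only remains to compare two shifted line bundles on $W_T$.

\subsection{Invariance under move (0) and vertical isotopies}

\begin{Proposition}\label{prop:R0}
The kernels satisfy relations {\rm(0)} and {\rm(V)}.
\end{Proposition}
\begin{proof}
In (0) the middle level has labels $(a,b,a)$ starting in slot $i$, with $ab=r$. For $\sF^i*\sG^{i+1}$ the line bundle is $\sE_{i+1}^{-a}\{ir\}\otimes\sE_{i+1}^a\{-ir\}\cong\sO$. For $\sF^{i+1}*\sG^i$ it is $\sE_{i+2}^{-b}\otimes\sE_i^b\{2r\}$. This is also trivial, because $\sE_{i+2}\cong\sE_i\{2a\}$ on $W_T$ by \eqref{eq:z}.

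In (V) the left generator contributes the same line bundle to both sides. So does the right generator, unless the left one is a cap or a cup. In that case, passing from one side to the other raises the index of the right generator by $2$ and multiplies its lattices by $z^{-1}$.

Suppose that the right generator is a cap. The change of index shifts its line bundle by $\{-2r\}$, and by \eqref{eq:z} the change of lattices shifts it by $\{2\beta_i\beta_{i+1}\}=\{2r\}$. For a cup both signs are reversed. For a crossing neither change has any effect, since $\sM$ is a ratio of determinants of bundles of equal rank.
\end{proof}

\subsection{Invariance under the pitchfork move}

\begin{Proposition}\label{prop:pitchfork}
$\sT^i(\tau)*\sG^{i+1}\cong\sT^{i+1}(\bar\tau)*\sG^i$.
\end{Proposition}
\begin{proof}
Let the through strand have label $a$ and the cap have labels $(b,c)$. On $W_T$, write the relevant lattices as $A\subset K$ at the top and $A\subset B\subset C\subset z^{-1}K$ at the bottom.

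On the left side the middle level is $A\subset K\subset C\subset z^{-1}K$. The crossing has top labels $(a,b)$; call its data $(e,h,w)$. Its line bundle is
\[
\sM=\det(B/A)\otimes\det(C/K)^{-1}\cong\det(K/A)\otimes\det(C/B)^{-1}.
\]
The cap contributes $\det(C/K)^c\{-ir\}$, so the total is
\[
\det(B/A)^c\otimes\sM^{e-c}[h]\{w-ir\}.
\]

On the right side the middle level is $A\subset B\subset z^{-1}A\subset z^{-1}K$. The crossing has top labels $(c,a)$; call its data $(e',h',w')$. Its line bundle is $\det(C/B)\otimes\det(z^{-1}K/z^{-1}A)^{-1}\cong\sM^{-1}\{-2a\}$, so the total is
\[
\det(B/A)^c\otimes\sM^{-e'}[h']\{w'-2ae'-(i-1)r\}.
\]

Thus we need $e+e'=c$, $h=h'$ and $w+2ae'=w'+r$. We read off the eight cases from \eqref{eq:table}.
\[
\begin{array}{cc|cc|c}
(a,b,c)&\tau&(e,h,w)&(e',h',w')&w+2ae'=w'+r\\ \hline
(1,1,r)&1&(0,r,-r)&(r,r,0)&r\\
&2&(1,-r,r+2)&(r-1,-r,2r)&3r\\
(1,r,1)&1&(0,-r,2r)&(1,-r,r+2)&2r+2\\
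&2&(1,r,0)&(0,r,-r)&0\\
(r,1,r)&1&(r-1,-r,2r)&(1,-r,3r)&4r\\
&2&(r,r,0)&(0,r,-r)&0\\
(r,r,1)&1&(0,r,-r)&(1,r,0)&r\\
&2&(1,-r,3r)&(0,-r,2r)&3r
\end{array}
\]
The three equations hold in every row.
\end{proof}

\subsection{Invariance under Reidemeister move (II)}\label{se:RII}
The next theorem allows any $k$, because move (III) will need $k=2$.

\begin{Theorem}\label{th:invertible}
In cases {\rm(a)} and {\rm(b)} of section \ref{se:Z}, the kernels $\sO_Z\in D(Y\times Y')$ and $\sO_Z\otimes\sN^k\in D(Y'\times Y)$ are mutually inverse.
\end{Theorem}
\begin{proof}
Let $Y^\circ$ be $Y$ or $Y'$. Convolution with the two kernels gives functors
\[
\Phi=p'_*p^*:D(Y^\circ\times Y)\to D(Y^\circ\times Y'),\qquad\Phi'=p_*(p'^*(\cdot)\otimes\sN^k).
\]
It suffices to show that these are mutually inverse, since we may then apply them to $\sO_\Delta$. By Lemma \ref{lem:push} and Grothendieck duality, $\Phi'$ is both left and right adjoint to $\Phi$.

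For $0\le a\le k$ and an equivariant line bundle $\sB$ on $Y^\circ\times S$, put
\[
\sA=\ell^a\otimes\sB\ \text{ on }Y^\circ\times Y,\qquad\sA'=Q^a\otimes\sB\{-2a\}\ \text{ on }Y^\circ\times Y'.
\]
Then $p^*\sA\cong p'^*\sA'\otimes\sN^a$, so Lemma \ref{lem:push} gives
\[
\Phi\sA\cong\sA'\otimes p'_*\sN^a\cong\sA',\qquad\Phi'\sA'\cong\sA\otimes p_*\sN^{k-a}\cong\sA.
\]
The counit $\Phi'\Phi\sA\to\sA$ is non-zero, as it corresponds to the identity of $\sA'$. It is an endomorphism of a line bundle on a connected projective variety, so it is an isomorphism. Therefore $\Phi$ is bijective on $\Hom^*(\sA,\sC)$ for every complex $\sC$. Equivalently, the cone $\sC_0$ of the unit $\sC\to\Phi'\Phi\sC$ of the other adjunction satisfies $\Hom^*(\sA,\sC_0)=0$.

Let $\sB$ run through all powers and weight shifts of an ample line bundle. We find that $\sC_0\otimes\ell^{-a}$ has zero direct image on $Y^\circ\times S$ for $0\le a\le k$. Since $Y$ is closed in the bundle of lines in $V$, (P3) gives $\sC_0=0$. Hence $\Phi'\Phi\cong\id$. The same argument with the bundles $\sA'$ gives $\Phi\Phi'\cong\id$.
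\end{proof}

\begin{Proposition}\label{prop:RII}
The kernels $\sT^i_\beta(\tau)$ and $\sT^i_{s_i(\beta)}(\bar\tau)$ are mutually inverse.
\end{Proposition}
\begin{proof}
The statement is symmetric, so we may assume that we are in case (a) or (b). The bundle $\sM$ is a product of line bundles from $Y$ and $Y'$. By Theorem \ref{th:invertible} and \eqref{eq:NM}, it is therefore enough that the two triples $(e,h,w)$ add up to $(k,0,2k\beta_i)$. By \eqref{eq:table} the sum is $(1,0,2\beta_i)$ for like strands, and $(r,0,2r)$ for the labels $(1,r)$.
\end{proof}

\subsection{Invariance under Reidemeister move (I)}

\begin{Proposition}\label{prop:RI}
If the strands $i,i+1$ of $\beta$ are unlike, then $\sT^i_\beta(\tau)*\sG^i_\beta\cong\sG^i_{s_i(\beta)}$ for $\tau=1,2$.
\end{Proposition}
\begin{proof}
By Proposition \ref{prop:RII} it suffices to treat the labels $(1,r)$. Put $X=X^i_\beta$, $X'=X^i_{s_i(\beta)}$ and $Y^\circ=Y_{d_i(\beta)}$. Omitting their common shift $\{-(i-1)r\}$, the two caps are $\sO_X\otimes\ell^r$ and $\sO_{X'}\otimes\det H$. Also $\sM=\ell\otimes Q^{-1}$.

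Apply Lemma \ref{lem:conv} with $W=X$. The map $\phi$ vanishes on $X$, so the differential of $\sK$ vanishes on $X\times_S\bP=X\times_{Y^\circ}X'$. Hence the convolution is the direct image of
\[
\bigoplus_{j=0}^r\wedge^jH\otimes Q^{-e}\otimes\ell^{r+e-j}[h+j]\{w-2j\}
\]
under $X\times_{Y^\circ}X'\to X'$. This map is the bundle of lines $\ell\subset V$, so we can use (P2).

For $(e,h,w)=(0,-r,2r)$ only $j=r$ survives, and it gives $\det H$. For $(e,h,w)=(1,r,0)$ only $j=0$ survives, and it gives $Q^{-1}\otimes\det V\cong\det H$.
\end{proof}

\subsection{Invariance under Reidemeister move (III)}\label{se:RIII}
Suppose that $\beta$ has the string $(1,1,1)$ starting in slot $i$. Write $Y_{111}=Y_\beta$, and write $Y_{21}$ and $Y_{12}$ for the varieties in which this string is replaced by $(2,1)$ and $(1,2)$. The label $2$ is kept even when $m=2$. We abbreviate the superscripts $i,i+1$ to $1,2$. Every crossing in (III) carries the same shift, so we must prove the following.

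\begin{Theorem}\label{th:RIII}
$\sO_{Z^2}*\sO_{Z^1}*\sO_{Z^2}\cong\sO_{Z^1}*\sO_{Z^2}*\sO_{Z^1}$.
\end{Theorem}

The divisors $X^1,X^2\subset Y_{111}$ are $\bP^1$ bundles over $Y_{21}$ and $Y_{12}$. They define kernels
\[
\sP^1:=\sO_{X^1}\otimes\sE_i\in D(Y_{21}\times Y_{111}),\qquad\sP^2:=\sO_{X^2}\otimes\sE_{i+1}\in D(Y_{12}\times Y_{111}),
\]
with line bundles taken from $Y_{111}$. These are the trivalent vertices of \cite{CK2}. The relative canonical bundle of $X^1\to Y_{21}$ is $\sE_i\otimes\sE_{i+1}^{-1}$. So the left adjoint of $\sP^1*(\cdot)$ is convolution with $\sP^1_L:=\sO_{X^1}\otimes\sE_{i+1}^{-1}[1]$. In the same way we get $\sP^2_L:=\sO_{X^2}\otimes\sE_{i+2}^{-1}[1]$.

\begin{Lemma}\label{lem:triangle}
For $j=1,2$ we have $\Hom(\sO_\Delta,\sP^j*\sP^j_L)\cong\C$, and the cone of a non-zero element is $\sO_{Z^j}[1]$.
\end{Lemma}
\begin{proof}
The two cases are the same, so take $j=1$. By adjunction the Hom space is $\Hom(\sP^1_L,\sP^1_L)=\C$.

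By Lemma \ref{lem:koszul} with $k=1$, $Z^1$ is the divisor of the composite $H\to V/\ell\xrightarrow{\phi}\ell\{2\}$. The first map cuts out $\Delta$ and the second cuts out $U=X^1\times_{Y_{21}}X^1$. So there is an exact sequence
\[
0\to\sO_U\otimes\sE'_i\otimes\sE_{i+1}^{-1}\to\sO_{Z^1}\to\sO_\Delta\to0.
\]
By flat base change its first term is $\sP^1*\sP^1_L[-1]$. The sequence does not split, because $U$ meets $\Delta$ and $\sO_{Z^1}$ is generated by one section. So the connecting map is non-zero.
\end{proof}

Now let $Z\subset Y_{12}\times Y_{21}$ be the correspondence of case (a) with $k=2$.

\begin{Lemma}\label{lem:fork}
$\sO_{Z^2}*\sO_{Z^1}*\sP^2\cong\sP^1*\sO_Z$.
\end{Lemma}
\begin{proof}
We work over $Y_{12}$, which carries the rank three bundle $V$, a line $B\subset V$ and the map $\phi:V\to B\{2\}$. Let $\Fl\to Y_{12}$ be the bundle of full flags $B'\subset C'\subset V$, and put
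\[
\Gamma:=\{\phi|_{B'}=0\}\subset\Fl,\qquad R:=\{\phi|_{C'}=0\}\subset\Gamma.
\]
Then $\Gamma$ is a divisor, since $\phi$ is not identically zero.

\emph{The right side.} By Lemma \ref{lem:koszul}, $R=Z\times_{Y_{21}}X^1$. As $X^1\to Y_{21}$ is flat, the right side is $\sO_R\otimes B'$. Moreover $R$ has codimension two in $\Fl$, so on the Cohen--Macaulay scheme $\Gamma$ we have a resolution
\begin{equation}\label{eq:R}
\sO_R\cong[\sJ\xrightarrow{\phi}\sO_\Gamma],\qquad\sJ:=(C'/B')\otimes B^{-1}\{-2\}.
\end{equation}

\emph{The first crossing.} The kernel $\sP^2$ is the line bundle $C/B$ on the variety $X^2$ of planes $C$ with $B\subset C\subset V$. In Lemma \ref{lem:conv} for $Z^1$ we choose a line $B'\subset C$, and $\sK$ is the two-term complex given by $\phi|_{B'}$. This is a non-zero section of a line bundle on the smooth connected variety of pairs $(B',C)$. Hence $\sO_{Z^1}*\sP^2$ is the line bundle $C/B$ on
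\[
W:=\{(B',C):\ B,B'\subset C,\ \phi|_{B'}=0\},
\]
which maps to $Y_{111}$ by the flag $B'\subset C$.

\emph{The second crossing.} In Lemma \ref{lem:conv} for $Z^2$ we also choose a plane $C'\supset B'$. Let
\[
\rho:\widetilde{\Fl}=\{(B'\subset C',\,C):\ B,B'\subset C\}\to\Fl
\]
be the map forgetting $C$. It is the blow-up of the smooth codimension two locus $B'=B$. The scheme $W\times_S\bP$ of Lemma \ref{lem:conv} is $\widetilde\Gamma:=\rho^{-1}(\Gamma)$, and its map to $Y_{12}\times\bP$ is $\rho$ followed by a closed embedding of $\Gamma$.

The exceptional divisor $E$ is cut out by the natural map $\epsilon:B\to C/B'$. Thus
\[
\sO(E)\cong(C/B')\otimes B^{-1}\cong(C/B)\otimes(B')^{-1}.
\]
The differential of $\sK$ is given by $z:C'/B'\to(C/B')\{2\}$, which is $\epsilon\circ\phi$. So the complex to be pushed forward is
\[
\sK\otimes(C/B)\cong[\rho^*\sJ\xrightarrow{\epsilon\phi}\sO_{\widetilde\Gamma}(E)]\otimes B'.
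\]

Since $\sO_E(E)$ has degree $-1$ on the fibres $\bP^1$ of $E$, the maps
\[
\sO_{\Fl}\to\rho_*\sO_{\widetilde{\Fl}}\xrightarrow{\epsilon}\rho_*\sO_{\widetilde{\Fl}}(E)
\]
are isomorphisms. Both $\Gamma$ and $\widetilde\Gamma$ are Cartier divisors, so the derived pullback $\rho^*\sO_\Gamma$ is $\sO_{\widetilde\Gamma}$. By the projection formula, the same maps are isomorphisms with $\Gamma,\widetilde\Gamma$ in place of $\Fl,\widetilde{\Fl}$. Hence the direct image of our complex is $[\sJ\xrightarrow{\phi}\sO_\Gamma]\otimes B'$. By \eqref{eq:R} this is $\sO_R\otimes B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:RIII}]
Put $\sR=\sO_{Z^2}*\sO_{Z^1}$. By Theorem \ref{th:invertible}, both $\sR$ and $\sO_Z$ are invertible under convolution. Lemma \ref{lem:fork} and its left adjoint read
\[
\sR*\sP^2\cong\sP^1*\sO_Z,\qquad\sP^2_L*\sR^{-1}\cong\sO_Z^{-1}*\sP^1_L.
\]
So the exact autoequivalence $\sR*(\cdot)*\sR^{-1}$ of $D(Y_{111}\times Y_{111})$ takes $\sP^2*\sP^2_L$ to $\sP^1*\sP^1_L$. It also fixes $\sO_\Delta$ and takes non-zero maps to non-zero maps. By Lemma \ref{lem:triangle} it takes $\sO_{Z^2}$ to $\sO_{Z^1}$. Thus $\sR*\sO_{Z^2}\cong\sO_{Z^1}*\sR$, as required.
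\end{proof}

Propositions \ref{prop:R0}, \ref{prop:pitchfork}, \ref{prop:RII} and \ref{prop:RI} and Theorem \ref{th:RIII} cover all the moves of Lemma \ref{lem:relations}. This proves Theorem \ref{th:main}.

\end{document}
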